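\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}

\title{Resonance and the limiting absorption principle for the Helmholtz equation with sign changing coefficients\\ in two dimensions}
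\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Helmholtz equation with sign changing coefficients in the plane, at positive frequency, with no assumption of ordering, isotropy, or convexity. For media which are real analytic on each side of an analytic interface, we determine the behavior of the field as the loss $\delta$ goes to $0$. Resonance occurs if and only if the medium is complementary, up to a Liouville transformation, along a component of the interface. In all other cases the field is bounded away from the interface and is asymptotic to a quasi-periodic function of $\ln\delta$, whose values solve well-posed problems with finitely many radiation conditions on the interface. The limiting absorption principle then holds if and only if none of finitely many real polynomials, computed from the Taylor coefficients of the medium, changes sign more than once. It holds for every analytic body of index $-1$, convex or not. It fails for an explicit isotropic medium with a circular interface, although the field stays bounded. The characterization of resonance is false in three dimensions.
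\end{abstract}

\tableofcontents

\section{Introduction}

In the time harmonic regime, negative index materials are modeled by the Helmholtz equation with coefficients that change sign across an interface. These materials go back to Veselago \cite{Veselago}. Their best known applications, superlensing \cite{Pendry} and cloaking via anomalous localized resonance \cite{MN}, are tied to an instability: as the loss tends to $0$, the field can blow up at a positive distance from the interface. We determine, in the plane and for analytic data, which media are unstable in this way and what the field does in all the others.

\medskip
Let $k>0$, and let $D\subset\subset B_{R_0}\subset\mR^2$ be an open set with smooth boundary $\Gamma$ and exterior unit normal $\nu$. Here $B_R$ is the disk of radius $R$ about the origin. Let $A$ be a bounded, real, symmetric, uniformly elliptic matrix-valued function and let $\Sigma$ be a bounded real function, with $(A,\Sigma)=(I,1)$ outside $B_{R_0}$. We always assume that, near $\Gamma$, $A$ and $\Sigma$ are $C^\infty$ up to $\Gamma$ on each side. We call the medium \emph{analytic} if $\Gamma$ is real analytic and, near $\Gamma$, $A$ and $\Sigma$ are real analytic up to $\Gamma$ on each side. For $\delta\ge0$ put $s_\delta=-1-i\delta$ in $D$ and $s_\delta=1$ outside $D$. For $0<\delta<1$, let $u_\delta\in H^1(\mR^2)$ be the solution of
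\begin{equation}\label{eq-delta}
\dive(s_\delta A\nabla u_\delta)+k^2s_0\Sigma u_\delta+i\delta u_\delta=f\quad\mbox{in }\mR^2 .
\end{equation}
Throughout, $f\in L^2(\mR^2)$ has compact support in $B_{R_0}\setminus\Gamma$. A function is \emph{outgoing} if $\partial_ru-iku=o(r^{-1/2})$ as $r=|x|\to\infty$. We write
\[
L=\dive(A\nabla\,\cdot)+k^2\Sigma,\qquad \cL=\dive(s_0A\nabla\,\cdot)+k^2s_0\Sigma .
\]

\begin{definition}
The medium is \emph{resonant} if $\limsup_{\delta\to0}\|u_\delta\|_{L^2(K)}=+\infty$ for some $f$ and some $K\subset\subset B_{R_0}\setminus\Gamma$. The \emph{limiting absorption principle holds} if, for every $f$, $u_\delta$ converges in $H^1_\loc(\mR^2\setminus\Gamma)$ as $\delta\to0$.
\end{definition}

Well-posedness for constant coefficients with contrast different from $-1$ is due to Costabel and Stephan \cite{CS}. Bonnet-Ben Dhia, Chesnel, and Ciarlet \cite{BCC} treated variable coefficients by T-coercivity. At the contrast $-1$, Ola \cite{Ola} and Kettunen, Lassas, and Ola \cite{KLO} dealt with strictly convex interfaces in dimension at least three, and Vinoles \cite{Vinoles} dealt with the disk by separation of variables. Cacciapuoti, Pankrashkin, and Posilicano \cite{CPP} described the self-adjoint realizations of the corresponding indefinite Laplacian. Our starting point is the work of Nguyen \cite{Ng}, extended to Maxwell's equations in \cite{NS}. It proves the limiting absorption principle when the complementing condition holds on $\Gamma$, or when the coefficients on one side and the reflected coefficients from the other side are suitably ordered. It also proves that the medium is resonant when these coefficients coincide, that is, when the medium is reflecting complementary in the sense of \cite{Ng-Compl}.

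On this basis, \cite{Ng} puts forward the principle that complementarity is necessary for resonance. The theorems there justify it under an ordering or ellipticity hypothesis. They do not cover, for instance, a homogeneous planar body of index $-1$ whose boundary has an inflection point. To state the principle precisely we need a slightly wider notion of complementarity. For a diffeomorphism $F$, put
\[
F_*A=\frac{DF\,A\,DF^T}{|\det DF|}\circ F^{-1},\qquad F_*\Sigma=\frac{\Sigma}{|\det DF|}\circ F^{-1}.
\]

\begin{definition}\label{def-compl}
The medium is \emph{complementary along a component $\Gamma_0$} of $\Gamma$ if there are a smooth diffeomorphism $F$ from a neighborhood of $\Gamma_0$ in $\mR^2\setminus D$ onto a neighborhood of $\Gamma_0$ in $\bar D$, and a smooth function $h>0$ on the latter, such that
\begin{equation}\label{compl}
F_*A=h^2A,\qquad k^2F_*\Sigma=h\,Lh,
\end{equation}
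and $F(x)=x$, $h=1$, $A\nabla h\cdot\nu=0$ on $\Gamma_0$.
\end{definition}

For $h=1$ this is the condition $(F_*A,F_*\Sigma)=(A,\Sigma)$ of \cite{Ng-Compl,Ng}. The factor $h$ accounts for the Liouville transformation $v\mapsto hv$, which does not change the Cauchy data on $\Gamma_0$. Our results are the following.

\begin{itemize}
\item[1.] An analytic medium is resonant {\bf if and only if} it is complementary along some component of $\Gamma$ (Theorem~\ref{thm-res} in Section~\ref{sect-bound}). Except for finitely many frequencies, one can take $h=1$ (Corollary~\ref{cor-freq}).

\item[2.] For every other analytic medium, $u_\delta$ is asymptotic to a quasi-periodic function of $\ln\delta$. Each value of this function is the unique outgoing solution of $\cL u=f$ subject to finitely many radiation conditions at points of $\Gamma$ (Theorem~\ref{thm-LAP}(i) in Section~\ref{sect-LAP}).

\item[3.] For these media the limiting absorption principle holds {\bf if and only if} none of finitely many real polynomials, which we call indicial, changes sign more than once (Theorem~\ref{thm-LAP}(ii)).
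\end{itemize}

The second and third results hold more generally for smooth media of finite type (Definition~\ref{def-ft}). Both alternatives in the third result occur. The limiting absorption principle holds for every homogeneous body of index $-1$ with analytic boundary (Corollary~\ref{cor-Ves}). For an explicit isotropic medium with a circular interface, it holds when $k\le1/2$ and fails when $k>1/2$, although there is no resonance (Corollary~\ref{cor-osc}). To our knowledge, this kind of failure has not been observed before for a fixed smooth interface. In three dimensions, an analytic medium can be resonant without being complementary anywhere (Proposition~\ref{pro-3d}).

\medskip
The idea is as follows. Dirichlet-to-Neumann maps reduce \eqref{eq-delta} to an equation for $(T-i\delta)\psi_\delta$, where $T$ is a self-adjoint pseudodifferential operator on $\Gamma$. The energy estimate makes $\delta\psi_\delta$ small in $L^2(\Gamma)$. To exclude resonance it is therefore enough to have an a priori estimate for $T$ alone, however many derivatives it loses. Since $\Gamma$ is a curve, $T$ is equivalent near a zero of its principal symbol to an ordinary differential operator in the Fourier variable, with a possibly irregular singularity at infinity. The normal form of this operator gives the estimate. To identify the limits of $\psi_\delta$, we solve explicitly a dilation invariant model for the frequencies at which the loss takes effect.

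Several ingredients have precedents. The energy estimate, and the compactness argument based on Rellich's lemma and unique continuation, follow \cite{Ng}. Pseudodifferential reductions to the interface are used in \cite{Ola,KLO,CPP}. Lemma~\ref{lem-div} is an elementary version of the preparation theorem of \cite{SKK}. A radiation condition at a corner of the interface was introduced in \cite{BCCl}, and log-periodic oscillations with respect to the rounding of a corner were found in \cite{CCN}. Limiting orbits of dilations on Grassmannians appear in the theory of cone operators \cite{GKM}. Limiting absorption for operators of order zero is studied in \cite{CdVSR,DZ}, and on the circle in \cite{Tao}, away from critical values of the principal symbol. Here the spectral parameter can be a degenerate critical value, and $T$ can be compact.

\medskip
The paper is organized as follows. Section~\ref{sect-red} contains the reduction to the interface. The first result is proved in Section~\ref{sect-bound}, and the other two in Section~\ref{sect-LAP}. Section~\ref{sect-opt} discusses the hypotheses.

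\section{Reduction to the interface}\label{sect-red}

We denote by $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(\Gamma)$, antilinear in the second variable, and its extensions to distributions. The norm of $H^s(\Gamma)$ is $\|\cdot\|_s$, and $dS$ is the arc length measure on $\Gamma$.

Let $\Omega_-\subset D$ and $\Omega_+\subset\mR^2\setminus\bar D$ be the sets of points at distance less than $\tau$ from $\Gamma$. We fix $\tau$ so small that they are unions of disjoint smooth collars in $B_{R_0}$, on whose closures the coefficients are smooth. By Poincar\'e's inequality we may also assume that the forms
\[
\mathcal B_\pm(u,v)=\int_{\Omega_\pm}A\nabla u\cdot\nabla\bar v-k^2\Sigma u\bar v
\]
are coercive on the $H^1$ functions vanishing on $\partial\Omega_\pm\setminus\Gamma$. Let $E\phi$ be the solution of $Lu=0$ in $\Omega_+\cup\Omega_-$ which equals $\phi$ on $\Gamma$ and $0$ on $\partial\Omega_\pm\setminus\Gamma$. Define $\Lambda_\pm$ by $\langle\Lambda_\pm\phi,v\rangle=\mathcal B_\pm(E\phi,Ev)$.

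We use the following standard facts \cite{LU,Taylor}. The operators $\Lambda_\pm$ act on each component of $\Gamma$ separately. They are positive, self-adjoint, classical elliptic pseudodifferential operators of order $1$, and their full symbols depend only on the Taylor series of the coefficients at $\Gamma$. The map $E$ is bounded from $H^{-1/2}(\Gamma)$ to $L^2(\Omega_\pm)$. It extends continuously to a map from $\mathcal D'(\Gamma)$ to $C^\infty(\bar\Omega_\pm\setminus\Gamma)$, and $E\phi$ has the distributional boundary value $\phi$ from each side. Put
\[
P=\Lambda_+-\Lambda_-,\qquad Q=\Lambda_-,\qquad T=Q^{-1/2}PQ^{-1/2}.
\]
The powers $Q^{\pm1/2}$ are classical elliptic operators of order $\pm1/2$ \cite{Seeley}. Hence $T$ is classical, self-adjoint, and of order at most $0$.

\begin{definition}\label{def-ft}
The medium is of \emph{finite type} if, on each component of $\Gamma$, there is an integer $\ell\ge0$ such that $P$ has order $1-\ell$ and principal symbol $b(x)|\xi|^{1-\ell}$, where $b$ vanishes to infinite order at no point.
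\end{definition}

To compute $\ell$ and $b$ we use isothermal coordinates. Let $x$ be arc length on a component $\Gamma_0$, and let $t$ be the distance to $\Gamma_0$. On either side, $A\nabla z\cdot\nabla z=0$ is a quadratic equation for $\partial_tz/\partial_xz$, with exactly one root $\varrho$ in the upper half plane. We solve $\partial_tz=\varrho\,\partial_xz$, $z|_{t=0}=x$, by the Cauchy--Kowalevski theorem in the analytic case, and to infinite order at $t=0$ in general. Then $\Phi_\pm=(\Re z,\Im z)$ are coordinates $(x,y)\in\Gamma_0\times[0,y_0)$ on the two sides. They agree on $\Gamma_0$ and do not depend on $k$. We have $(\Phi_\pm)_*A=a_\pm I$ with $a_\pm>0$, exactly in the analytic case and up to $O(y^\infty)$ in general. Put $\Sigma_\pm=(\Phi_\pm)_*\Sigma$,
\[
q_\pm=\frac{k^2\Sigma_\pm}{a_\pm}-\frac{\Delta\sqrt{a_\pm}}{\sqrt{a_\pm}},
\]
and, at $y=0$,
\[
b_0=a_+-a_-,\qquad b_1=\partial_y(a_+-a_-),\qquad b_{j+2}=\partial_y^j(q_--q_+)\quad(j\ge0).
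\]

\begin{proposition}\label{pro-symbol}
If $b_j\equiv0$ on $\Gamma_0$ for all $j<\ell$, then $P$ has order at most $1-\ell$ on $\Gamma_0$, and its symbol of that order is $c(x)b_\ell(x)|\xi|^{1-\ell}$ with $c>0$. If the medium is analytic and all the $b_j$ vanish identically on $\Gamma_0$, then it is complementary along $\Gamma_0$. Consequently, an analytic medium which is complementary along no component of $\Gamma$ is of finite type.
\end{proposition}

We prove this in the first subsection. The second one introduces the notion of solution used in the paper.

\subsection{Proof of Proposition~\ref{pro-symbol}}

Write $D_x=-i\partial_x$. We have
\begin{equation}\label{Liouville}
\dive(a_\pm\nabla u)+k^2\Sigma_\pm u=\sqrt{a_\pm}\,(\Delta+q_\pm)(\sqrt{a_\pm}\,u).
\end{equation}
Modulo smoothing operators, the solutions of $(\Delta+q_\pm)w=0$ satisfy $\partial_yw=-N_\pm(y)w$, where $N_\pm$ has principal symbol $|\xi|$ and $N_\pm^2-\partial_yN_\pm=D_x^2-q_\pm$; see \cite{LU}. Therefore, modulo smoothing operators and at $y=0$,
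\begin{equation}\label{DN}
\Lambda_\pm=\sqrt{a_\pm}\,N_\pm\sqrt{a_\pm}+\tfrac12\partial_ya_\pm ,
\end{equation}
and $N_\pm-|D_x|$ has order $-1$, with principal symbol $-q_\pm/(2|\xi|)$. This gives the first statement for $\ell=0,1$.

If $b_0\equiv b_1\equiv0$, then $P=\sqrt{a_-}\,M|_{y=0}\sqrt{a_-}$, where $M=N_+-N_-$ satisfies
\begin{equation}\label{Riccati}
N_+M+MN_--\partial_yM=q_--q_+ .
\end{equation}
Let $\sum_{j\ge1}M_j(x,y)\xi^{-j}$ be the symbol of $M$ for $\xi>0$. By \eqref{Riccati}, $2M_1=q_--q_+$, and $2M_{j+1}-\partial_yM_j$ is a linear combination, with smooth coefficients, of $M_1,\dots,M_j$ and their $x$-derivatives. Since $q_--q_+=O(y^{\ell-2})$, induction gives
\[
M_j=2^{-j}\partial_y^{j-1}(q_--q_+)+O(y^{\ell-j})\qquad(1\le j\le\ell-1).
\]
The same holds for $\xi<0$, with $|\xi|$ in place of $\xi$. The first statement follows.

Suppose that the medium is analytic and that all the $b_j$ vanish on $\Gamma_0$. Then $q_+=q_-$ near $y=0$. Take $F=\Phi_-^{-1}\circ\Phi_+$ and $h=\sqrt{a_+/a_-}\circ\Phi_-$. The conditions of Definition~\ref{def-compl} can be checked in the coordinates $(x,y)$. There $a_+=h^2a_-$, and $h=1$, $\partial_yh=0$ at $y=0$. By \eqref{Liouville},
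\[
h\big(\dive(a_-\nabla h)+k^2\Sigma_-h\big)=\sqrt{a_+}\,(\Delta+q_+)\sqrt{a_+}=k^2\Sigma_+ .
\]
This is \eqref{compl}. The last statement follows because the $b_j$ are analytic. \qed

\subsection{Generalized solutions}

It is convenient to allow sources on $\Gamma$ as well. A \emph{source} is a pair $(f,g)$, with $f$ as before and $g\in C^\infty(\Gamma)$. The corresponding $u_\delta$ solves \eqref{eq-delta} with right hand side $f+g\,dS$. Let $\chi\in C_c^\infty(\Omega_+\cup\Gamma\cup\Omega_-)$ be real and equal to $1$ near $\Gamma$. For $\phi\in H^{1/2}(\Gamma)$, Green's formula gives
\begin{equation}\label{Green}
\cL(\chi E\phi)=s_0[L,\chi]E\phi-(P\phi)\,dS .
\end{equation}
The right hand side makes sense for every distribution $\phi$.

\begin{definition}\label{def-sol}
A function $u\in H^1_\loc(\mR^2\setminus\Gamma)$ is a \emph{generalized solution} with source $(f,g)$ and trace $\phi\in\mathcal D'(\Gamma)$ if $u=\chi E\phi+w$, where $w\in H^1_\loc(\mR^2)$, $w=0$ on $\Gamma$, and
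\[
\cL w+s_0[L,\chi]E\phi-(P\phi)\,dS=f+g\,dS\quad\mbox{in }\mR^2 .
\]
We then write $\psi=Q^{1/2}\phi$.
\end{definition}

This does not depend on $\chi$. Near $\Gamma$, $w$ solves $Lw=0$ on each side with zero Dirichlet data, so it is smooth up to $\Gamma$ on each side. It follows that $\phi$ is the boundary value of $u$ from either side, and that $P\phi$ and $T\psi$ are smooth. Put $R_1=R_0+1$.

\begin{lemma}\label{lem-uniq}
Let $u$ be an outgoing generalized solution with zero source. Then
\[
\Im\int_{\partial B_{R_1}}\partial_ru\,\bar u=\Im\langle T\psi,\psi\rangle .
\]
If this number is at most $0$, then $u=0$ and $\psi=0$.
\end{lemma}

\begin{proof}
Take smooth $\phi_j\to\phi$ in $\mathcal D'(\Gamma)$ and put $u_j=\chi E\phi_j+w$. By \eqref{Green},
\[
\cL u_j=s_0[L,\chi]E(\phi_j-\phi)+(P\phi-P\phi_j)\,dS .
\]
Multiply by $\bar u_j$, integrate over $B_{R_1}$, and take imaginary parts. Since $\langle P\phi_j,\phi_j\rangle$ is real and $P\phi$ is smooth, the identity follows as $j\to\infty$.

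If the number is at most $0$, Rellich's lemma \cite{CK} gives $u=0$ outside $B_{R_1}$. In the plane, an $H^1_\loc$ solution of $Lu=0$ in a connected open set which vanishes on a nonempty open subset is zero \cite{Al}. So $u=0$ in the unbounded component of $\mR^2\setminus\Gamma$. Suppose that $u$ vanishes on one side of a component $\Gamma_0$ of $\Gamma$. Then $\phi=0$ on $\Gamma_0$, so near $\Gamma_0$ the function $u=w$ is an $H^1$ solution of $\cL u=0$. As it vanishes on one side, it also solves $Lu=0$ across $\Gamma_0$. Hence it vanishes in the component of $\mR^2\setminus\Gamma$ on the other side. After finitely many steps, $u=0$ and $\phi=0$.
\end{proof}

\begin{lemma}\label{lem-delta}
For every source, $u_\delta$ exists, is unique, and satisfies
\begin{equation}\label{energy}
\delta\|u_\delta\|_{H^1(\mR^2)}^2\le C\Big|\int_{\mR^2} f\bar u_\delta+\int_\Gamma g\bar u_\delta\Big| .
\end{equation}
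Choose $\chi$ vanishing on $\supp f$, and put $\phi_\delta=u_\delta|_\Gamma$ and $\psi_\delta=Q^{1/2}\phi_\delta$. Then
\begin{equation}\label{bdry}
(T-i\delta)\psi_\delta=g_\delta+r_\delta,
\end{equation}
where $\|g_\delta\|_s\le C_s\big(\|g\|_s+\|u_\delta\|_{L^2(\supp\nabla\chi)}\big)$ for every $s$, and $\|r_\delta\|_1\le C\delta\|u_\delta\|_{L^2(\mR^2)}$. The constants do not depend on $\delta$.
\end{lemma}

\begin{proof}
Let $\mathcal B_\delta(u,v)=\int s_\delta A\nabla u\cdot\nabla\bar v-(k^2s_0\Sigma+i\delta)u\bar v$. The imaginary part of $\mathcal B_\delta(u,u)$ is $-\delta\int_DA\nabla u\cdot\nabla\bar u-\delta\int|u|^2$. The real part then controls $\int_{\mR^2\setminus D}|\nabla u|^2$. Thus $\delta\|u\|_{H^1}^2\le C|\mathcal B_\delta(u,u)|$, and the Lax--Milgram theorem gives the first statement. Testing the equation with $\chi Ev$, $v\in C^\infty(\Gamma)$, and using Green's formula, we get
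\[
\langle(P-i\delta Q)\phi_\delta,v\rangle=-\langle g,v\rangle+\int s_\delta u_\delta\,\overline{[L,\chi]Ev}+i\delta\int(1+k^2\Sigma1_D)\,u_\delta\,\chi\overline{Ev}.
\]
The second term on the right is bounded by $C_s\|u_\delta\|_{L^2(\supp\nabla\chi)}\|v\|_{-s}$ for every $s$. The third is bounded by $C\delta\|u_\delta\|_{L^2}\|v\|_{-1/2}$. Applying $Q^{-1/2}$ gives \eqref{bdry}.
\end{proof}

\section{Characterization of resonance via an a priori estimate with loss of derivatives}\label{sect-bound}

The main results of this section are the following two theorems.

\begin{theorem}\label{thm-bound}
Let the medium be of finite type. There is $N$ such that, for every source and every $K\subset\subset\mR^2\setminus\Gamma$,
\begin{equation}\label{bound}
\sup_{0<\delta<1}\Big(\|u_\delta\|_{H^1(K)}+\|\psi_\delta\|_{-N}+\delta^{1/2}\|u_\delta\|_{H^1(\mR^2)}\Big)<+\infty .
\end{equation}
Every sequence $\delta_j\to0$ has a subsequence along which $u_\delta$ converges in $H^1_\loc(\mR^2\setminus\Gamma)$ to an outgoing generalized solution, and $\phi_\delta$ converges in $\mathcal D'(\Gamma)$ to its trace.
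\end{theorem}

In particular, the dissipated power $\delta\int_D|\nabla u_\delta|^2$ is bounded. If $g=0$ and $f$ is supported in a fixed compact set, the supremum in \eqref{bound} is at most $C\|f\|_{L^2}$, by the uniform boundedness principle.

\begin{theorem}\label{thm-res}
An analytic medium is resonant if and only if it is complementary along some component of $\Gamma$. Otherwise it is of finite type.
\end{theorem}

\begin{corollary}\label{cor-freq}
Let $(D,A,\Sigma)$ be analytic. If it is complementary with $h=1$ along some component of $\Gamma$, then it is resonant for every $k>0$. Otherwise the number of $k>0$ for which it is resonant is at most the number of components of $\Gamma$.
\end{corollary}

The first subsection establishes an a priori estimate for $T$. The other two contain the proofs of these statements.

\subsection{Some useful lemmas}\label{sect-ODE}

Let the medium be of finite type. A \emph{characteristic direction} is a zero $x_0$ of $b$ together with an orientation of $\Gamma$ at $x_0$. There are finitely many of them. Given one, we let $x$ be the oriented arc length from $x_0$, and we consider only the frequencies $\xi>0$. The negative frequencies belong to the opposite orientation. We denote by $m\ge1$ the order of the zero, by $\mathcal I$ a small interval about $0$ containing no other zero, and by $\chi_0\in C_c^\infty(\mathcal I)$ a real cutoff equal to $1$ near $0$. The unitary Fourier transform in $x$ is written $\mathcal Fv=\hat v$.

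\begin{lemma}\label{lem-div}
There are a classical elliptic operator $\mathcal E$ of order $\ell$ and classical symbols $c_j(\xi)$ of order $-1$ such that, microlocally in $\mathcal I\times\{\xi>0\}$,
\[
\mathcal ET=W:=x^m+\sum_{j=0}^{m-1}c_j(D_x)\,x^j .
\]
\end{lemma}

\begin{proof}
The principal symbol of $T$ is $x^me(x)\xi^{-\ell}$, where $e$ does not vanish in $\mathcal I$. Start with $\mathcal E=e^{-1}D_x^\ell$ and $c_j=0$. Suppose that $\mathcal ET-W$ has order $-l\le-1$ and principal symbol $r(x)\xi^{-l}$. By Taylor's formula, $r=\sum_{j<m}r_jx^j+x^m\tilde r(x)$. Replace $\mathcal E$ by $(1-\tilde rD_x^{-l})\mathcal E$, and $c_j$ by $c_j+r_j\xi^{-l}$. The new difference has order $-l-1$. We iterate and take asymptotic sums.
\end{proof}

For $v\in\mathcal D'(\Gamma)$ put $Y=(\widehat{x^j\chi_0v})_{0\le j<m}$. Multiplication by $x$ becomes $i\partial_\xi$, so
\[
Y'=\mathcal C(\xi)Y+\mathsf f,\qquad|\mathsf f|=|\widehat{W\chi_0v}|,
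\]
where $i\mathcal C$ is the companion matrix of the $c_j$. We use the Hukuhara--Turrittin theorem (\cite{Turrittin}, \cite[Chapter 3]{vdPS}) in the following form.

\medskip
\noindent\emph{Let $\mathcal C$ be a square matrix of formal Laurent series in $1/\xi$. There are an integer $r\ge1$, an invertible matrix $G$ of formal Laurent series in $\xi^{-1/r}$, a diagonal matrix $\Xi$ of polynomials in $\xi^{1/r}$ without constant term, and a constant matrix $J$ commuting with $\Xi$, such that $G^{-1}\mathcal CG-G^{-1}G'=\Xi'+J/\xi$.}

\medskip
We apply this to the expansion of $\mathcal C$ and replace $G$ by an asymptotic sum. Then $|G|+|G^{-1}|\le C\xi^{N_0}$ for some $N_0\ge0$ and all large $\xi$, and $Z=G^{-1}Y$ satisfies
\begin{equation}\label{system}
Z'=\big(\Xi'+J/\xi+O(\xi^{-\infty})\big)Z+G^{-1}\mathsf f .
\end{equation}

\begin{lemma}\label{lem-apriori}
There are $N\ge0$ and $C$ such that
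\[
\|v\|_{-N}\le C\big(\|Tv\|_0+\|v\|_{-N-1}\big)\quad\mbox{for all }v\in L^2(\Gamma).
\]
\end{lemma}

\begin{proof}
We work on one component of $\Gamma$. Put $\mathcal A=\|Tv\|_0+\|v\|_{-N-1}$, where $N\ge\ell$ is chosen below. By ellipticity, $\|\chi_1v\|_{-\ell}\le C\mathcal A$ for each cutoff $\chi_1$ vanishing near the zeros of $b$. Fix a characteristic direction. The commutator $[T,\chi_0]$ has order $-\ell-1$ and is smoothing near the zeros, so $\|T\chi_0v\|_0\le C\mathcal A$. Lemma~\ref{lem-div} then gives
\begin{equation}\label{f-est}
\|\xi^{-\ell}\mathsf f\|_{L^2(1,\infty)}\le C\mathcal A .
\end{equation}

Let $Z_u$ consist of the components of $Z$ for which $\Re\Xi_j\to+\infty$. For these, $\xi\Re\Xi_j'\to+\infty$. Let $Z_s$ consist of the other components, for which $\Re\Xi_j'\le0$ when $\xi$ is large. Choose first $M\ge N_0+\ell+1$ large compared with $|J|$, and then $\xi_1$ large. By \eqref{system}, for $\xi\ge\xi_1$,
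\[
\frac d{d\xi}\Big[\xi^{-2M}\big(|Z_u|^2-|Z_s|^2\big)\Big]\ge\xi^{-2M-1}|Z|^2-C\xi^{-2M+1}|G^{-1}\mathsf f|^2 .
\]
Since $Y$ is bounded and $M>N_0$, the bracket tends to $0$ at infinity. Integrating, we obtain
\[
\|\xi^{-M-N_0-1/2}Y\|_{L^2(\xi_1,\infty)}\le C|Y(\xi_1)|+C\|\xi^{-M+N_0+1/2}\mathsf f\|_{L^2(\xi_1,\infty)} .
\]
On $[0,\xi_1]$ we have $|Y|\le C\|v\|_{-N-1}$. With \eqref{f-est}, this gives $\|(1+\xi)^{-N}\widehat{\chi_0v}\|_{L^2(0,\infty)}\le C\mathcal A$ as soon as $N\ge M+N_0+1$. We conclude by adding these estimates over the characteristic directions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-bound}}

Take $N$ from Lemma~\ref{lem-apriori} and $\chi$ as in Lemma~\ref{lem-delta}. Put
\[
w_\delta=u_\delta-\chi E\phi_\delta,\qquad X_\delta=\|w_\delta\|_{L^2(B_{R_1+1})}+\|\psi_\delta\|_{-N}.
\]
Then $\|u_\delta\|_{L^2(K)}\le C_KX_\delta$ for $K\subset\subset B_{R_1+1}\setminus\Gamma$, and the right hand side of \eqref{energy} is at most $CX_\delta$.

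\medskip
\noindent\emph{Step 1: compactness.} Let $\delta_j\to0$, and let $c_j>0$ converge to a limit $c$, with $c_jX_{\delta_j}$ bounded. Write $u_j,w_j,\phi_j,\psi_j$ for $u_{\delta_j},w_{\delta_j},\phi_{\delta_j},\psi_{\delta_j}$ multiplied by $c_j$. By \eqref{energy},
\begin{equation}\label{half}
\|u_j\|_{H^1(\mR^2)}+\|\psi_j\|_0\le C\delta_j^{-1/2}.
\end{equation}
The function $w_j$ vanishes on $\Gamma$. On each side of $\Gamma$,
\[
Lw_j=c_js_{\delta_j}^{-1}f-[L,\chi]E\phi_j+O(\delta_j|u_j|),
\]
and the right hand side is bounded in $L^2$. By Caccioppoli's inequality, $w_j$ is bounded in $H^1(B_{R_1+1/2})$. Outside $B_{R_1}$, $u_j=w_j$ is given by Green's representation formula with wave number $\sqrt{k^2+i\delta_j}$. Its Cauchy data on $\partial B_{R_1}$ are bounded in $C^\infty$, by interior regularity. So $w_j$ is bounded in $H^1_\loc(\mR^2)$, and its limit points are outgoing.

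Along a subsequence, $w_j\to w$ weakly in $H^1_\loc$ and strongly in $L^2_\loc$, and $\psi_j\to\psi$ in $H^{-N-1}(\Gamma)$. By \eqref{half},
\[
\cL u_j-c_j(f+g\,dS)=i\delta_j\dive(1_DA\nabla u_j)-i\delta_ju_j\to0\quad\mbox{in }H^{-1}(\mR^2).
\]
Passing to the limit with the help of \eqref{Green}, we find that $u=\chi EQ^{-1/2}\psi+w$ is an outgoing generalized solution with source $(cf,cg)$. Caccioppoli's inequality for $u_j-u$ shows that $u_j\to u$ in $H^1_\loc(\mR^2\setminus\Gamma)$.

\medskip
\noindent\emph{Step 2: $X_\delta$ is bounded.} Suppose that $X_{\delta_j}\to\infty$. Then $\delta_j\to0$ by \eqref{energy}. Apply Step 1 with $c_j=1/X_{\delta_j}$, so that $c=0$. Multiplying the equation of $u_j$ by $\bar u_j$ and integrating over $B_{R_1}$, we get
\[
\Im\int_{\partial B_{R_1}}\partial_ru_j\,\bar u_j\le c_j\Im\Big(\int_{\mR^2} f\bar u_j+\int_\Gamma g\bar u_j\Big)\to0 .
\]
Lemma~\ref{lem-uniq} gives $u=0$ and $\psi=0$, hence $w=0$. By \eqref{bdry} and \eqref{half}, $T\psi_j\to0$ in $L^2(\Gamma)$. Lemma~\ref{lem-apriori} now gives $\|\psi_j\|_{-N}\to0$. Thus $1=c_jX_{\delta_j}\to0$, a contradiction.

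The theorem follows from Step 2, \eqref{energy}, and Step 1 with $c_j=1$. \qed

\subsection{Proofs of Theorem~\ref{thm-res} and Corollary~\ref{cor-freq}}\label{sect-res}

\noindent\emph{Proof of Theorem~\ref{thm-res}.} If the medium is complementary along no component, it is of finite type by Proposition~\ref{pro-symbol}, and it is not resonant by Theorem~\ref{thm-bound}.

For the converse we adapt the reflection argument of \cite[Proposition 2]{Ng}. Let the medium be complementary along $\Gamma_0$, and let $U\subset\Omega_-$ be a thin collar of $\Gamma_0$ such that \eqref{compl} holds on $\bar U$. Take a real solution $z\not\equiv0$ of $Lz=0$ in $U$, for instance $z=E1$. Let $B\subset\subset U$ be a small ball on which $z\ne0$, and put $f=1_Bz$.

Suppose that $u_\delta$ is bounded in $L^2(K)$, as $\delta\to0$, for every $K\subset\subset B_{R_0}\setminus\Gamma$. Then $\|u_\delta\|_{H^1}\le C\delta^{-1/2}$ by \eqref{energy}. Condition \eqref{compl} gives
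\[
hL(hv)=\dive(F_*A\nabla v)+k^2F_*\Sigma\,v .
\]
By a change of variables and the transmission conditions, $v_\delta=h\,(u_\delta\circ F^{-1})-u_\delta$ satisfies $Lv_\delta=f+O(\delta^{1/2})$ in $L^2(U)$. On $\Gamma_0$,
\[
v_\delta=0,\qquad A\nabla v_\delta\cdot\nu=i\delta A\nabla u_\delta|_D\cdot\nu=O(\delta^{1/2})\ \mbox{ in }H^{-1/2}(\Gamma_0).
\]
The trace of $v_\delta$ on $\partial U\setminus\Gamma_0$ is bounded in $H^{1/2}$, by interior estimates. By coercivity, $v_\delta$ is bounded in $H^1(U)$. A weak limit $v$ solves $Lv=f$ in $U$ with zero Cauchy data on $\Gamma_0$. By unique continuation, $v=0$ in the connected set $U\setminus\bar B$. Then
\[
0=\int_Uv\,Lz=\int_Ufz=\int_Bz^2>0,
\]
a contradiction. \qed

\medskip
\noindent\emph{Proof of Corollary~\ref{cor-freq}.} For $h=1$, condition \eqref{compl} does not involve $k$. This gives the first statement. If the medium is resonant at $k$, it is not of finite type, so all the $b_j$ vanish on some component. Suppose that the same component occurs for two values of $k$. Then $q_+=q_-$ for both values, so $\Sigma_+/a_+=\Sigma_-/a_-$ and $\Delta\sqrt{a_+}/\sqrt{a_+}=\Delta\sqrt{a_-}/\sqrt{a_-}$. Thus $\sqrt{a_+}$ and $\sqrt{a_-}$ solve the same linear elliptic equation with the same Cauchy data. Hence $a_+=a_-$ and $\Sigma_+=\Sigma_-$, which is \eqref{compl} with $h=1$. \qed

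\section{The limiting absorption principle via radiation conditions on the interface}\label{sect-LAP}

We first define the indicial polynomials of a medium of finite type. A \emph{phase} is a finite real linear combination $\vartheta(\xi)$, possibly zero, of powers of $\xi$ with rational exponents in $(0,1)$. Fix a characteristic direction and a phase. Let $\sum P_{jl}\,x^l\xi^{1-j}$ be the Taylor expansion at $x=0$ of the full symbol of $P$ for $\xi>0$. It can be computed recursively as in the proof of Proposition~\ref{pro-symbol}. Consider the formal differential operator
\begin{equation}\label{formal}
\hat P=\sum_{j,l\ge0}P_{jl}\,\big(i\partial_\xi-\vartheta'(\xi)\big)^l\circ\xi^{1-j},
\end{equation}
and group its terms by decreasing degree of homogeneity in $\xi$. Each degree receives finitely many terms. Let $P_0$ be the first nonzero group and let $1-n$ be its degree. We have $n>0$, because $P_{00}=0$. Define the polynomial $p$ by
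\[
P_0\,\xi^{n/2-1+i\lambda}=p(\lambda)\,\xi^{-n/2+i\lambda}.
\]

\begin{definition}
A \emph{channel} is a pair (characteristic direction, phase) for which $p$ is not constant. We call $p$ its \emph{indicial polynomial}.
\end{definition}

Lemma~\ref{lem-N} below shows that there are finitely many channels and that their polynomials are real. Put
\[
\zeta(\delta)=\big(\delta^{i\lambda/n}\big),
\]
with one entry for each channel and each real root $\lambda$ of its polynomial. The closure $\mT$ of $\{\zeta(\delta);\ \delta>0\}$ is a torus, possibly a single point. Every point of $\mT$ is a limit of $\zeta(\delta)$ along some sequence $\delta\to0$. Finally, put
\[
\cN=\{v\in\mathcal D'(\Gamma);\ Tv\in C^\infty(\Gamma)\}\big/C^\infty(\Gamma).
\]
Every generalized solution defines a class $[\psi]\in\cN$. The main result of this section is:

\begin{theorem}\label{thm-LAP}
Let the medium be of finite type. Then $\cN$ is finite dimensional, and the subspaces $\cW_\zeta\subset\cN$, $\zeta\in\mT$, defined in \eqref{def-W} have the following properties.
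\begin{itemize}
\item[(i)] For every source and every $\zeta\in\mT$, there is a unique outgoing generalized solution $u^\zeta$ with $[\psi]\in\cW_\zeta$. The map $\zeta\mapsto u^\zeta$ is continuous from $\mT$ to $H^1_\loc(\mR^2\setminus\Gamma)$, and
\[
u_\delta-u^{\zeta(\delta)}\to0\quad\mbox{in }H^1_\loc(\mR^2\setminus\Gamma)\mbox{ as }\delta\to0 .
\]
\item[(ii)] The following are equivalent: the limiting absorption principle holds; $\cW_\zeta$ does not depend on $\zeta$; no indicial polynomial changes sign more than once on $\mR$.
\end{itemize}
\end{theorem}

The first consequence covers every analytic body of index $-1$, that is, the case $A=I$, $\Sigma=1$.

\begin{corollary}\label{cor-Ves}
Assume that $(A,\Sigma)=(a^\pm I,\sigma^\pm)$ in $\Omega_\pm$, where $a^\pm>0$ and $\sigma^\pm\in\mR$ are constants and $(\sigma^+,\sigma^-)\ne(0,0)$. Assume that the curvature of $\Gamma$ vanishes to infinite order at no point, as is the case when $\Gamma$ is analytic. Then, for every $k>0$, the medium is of finite type and the limiting absorption principle holds.
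\end{corollary}

\begin{corollary}\label{cor-osc}
Let $D=B_1$, let $(A,\Sigma)=(I,-1)$ in $D$, and let $(A,\Sigma)=\big((2-\cos\theta)I,1\big)$ in $\Omega_+$, where $\theta$ is the polar angle. This medium is resonant for no $k>0$. The limiting absorption principle holds if and only if $k\le1/2$. For $k>1/2$, $u_\delta$ is asymptotic to a periodic function of $\ln\delta$, with period $2\pi/\sqrt{2k^2-1/2}$, which is not constant for some $f$.
\end{corollary}

There are four subsections. We describe $\cN$ in the first and study a model problem in the second. The third contains the proof of Theorem~\ref{thm-LAP}, and the last one the proofs of the corollaries.

\subsection{The structure of $\cN$}

Since $T$ is self-adjoint, the Hermitian form
\[
\omega(v,\tilde v)=i\big(\langle Tv,\tilde v\rangle-\langle v,T\tilde v\rangle\big)
\]
is well defined on $\cN$. Note that $\omega(v,v)=-2\Im\langle Tv,v\rangle$.

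Fix a characteristic direction and a phase. Define $\hat T$ from $T$ as in \eqref{formal}, and let $T_0$ be its first nonzero group. The construction \eqref{formal} respects products, so $T_0=a_-(x_0)^{-1}\xi^{-1/2}P_0\,\xi^{-1/2}$. From now on we divide $p$ by the positive number $a_-(x_0)$. Then
\[
T_0\,\xi^{\sigma_c+i\lambda}=p(\lambda)\,\xi^{\sigma_c-n+i\lambda},\qquad\sigma_c:=\frac{n-1}2 .
\]
For $R>0$ put $U_R\alpha(\xi)=R^{\sigma_c}\alpha(\xi/R)$, so that $T_0U_R=R^{-n}U_RT_0$. Let $\eta$ be smooth and real, with $\eta=0$ for $\xi\le1$ and $\eta=1$ for $\xi\ge2$. Put $\eta_\rho=\eta(\cdot/\rho)$. The letter $\eps$ denotes a small positive number, depending only on the direction and the phase, which we decrease finitely many times.

Let $S^\sigma$ be the space of smooth functions $\alpha$ which vanish for $\xi\le1$ and satisfy $|\partial_\xi^j\alpha|\le C_j\xi^{\sigma-j}$ for all $j$. Put
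\[
\cK\alpha=\chi_0\,\mathcal F^{-1}(e^{i\vartheta}\alpha).
\]
Multiplication by $x$ corresponds to $i\partial_\xi-\vartheta'$, which lowers the order of $\alpha$ by a fixed positive amount. Hence the wave front set of $\cK\alpha$ lies in the given direction. Let $\alpha$ range over a bounded subset of $S^\sigma$ and vanish for $\xi\le\rho$, where $\rho\ge1$. For the same reason, omitting $\chi_0$ changes $\cK\alpha$ by $O(\rho^{-\infty})$ in the Schwartz space. Moreover, for every $M$ and every sufficiently long partial sum $\hat T_M$ of $\hat T$,
\begin{equation}\label{expansion}
T\cK\alpha=\cK\hat T_M\alpha+O(\rho^{-M})\quad\mbox{in }H^M(\Gamma).
\end{equation}
To see this, write $T$ microlocally with the functions of $x$ to the right of the powers of $D_x$, and apply Taylor's formula to these functions. The remainders are an operator of very negative order and an operator composed with a high power of $x$. Composed with $\cK$, both map $S^{\sigma+M}$ continuously into $H^M$, and $\alpha=O(\rho^{-M})$ in $S^{\sigma+M}$. In particular,
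\begin{equation}\label{leading}
\|(T\cK-\cK T_0)\alpha\|_0\le C\rho^{\sigma-n-\eps+1/2}\quad\mbox{if }\sigma-n-\eps+1/2<0 .
\end{equation}

For $\alpha,\tilde\alpha\in C_c^\infty(0,\infty)$, \eqref{leading} gives $\langle T\cK U_R\alpha,\cK U_R\tilde\alpha\rangle\to\int T_0\alpha\,\overline{\tilde\alpha}\,d\xi$ as $R\to\infty$. So $T_0$ is symmetric. Under the substitution $\alpha=\xi^{\sigma_c}\pi(t)$, $t=\ln\xi$, this integral becomes $\int p(D_t)\pi\,\overline{\tilde\pi}\,dt$. Hence $p$ is real.

Let $V$ be the kernel of $T_0$ on $(0,\infty)$. It has dimension $\deg p$ and is the sum of the \emph{root spaces}. The root space of a root $\lambda$ consists of the functions $\xi^{\sigma_c+i\lambda}\pi(\ln\xi)$, where $\pi$ is a polynomial of degree less than the multiplicity of $\lambda$. Let $V_\mu$ be the sum of the root spaces with $\Im\lambda=-\mu$. Its elements have size $\xi^{\sigma_c+\mu}$, up to logarithms. Put $V_{<0}=\bigoplus_{\mu<0}V_\mu$. On $V$ define
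\[
\omega_0(\alpha,\tilde\alpha)=i\int\Big(T_0(\eta_\rho\alpha)\,\overline{\eta_\rho\tilde\alpha}-\eta_\rho\alpha\,\overline{T_0(\eta_\rho\tilde\alpha)}\Big)\,d\xi .
\]
This is the Lagrange boundary form of $T_0$. It does not depend on $\rho>0$, so it is invariant under $U_R$. It is nondegenerate, because its matrix in terms of Cauchy data is antitriangular, with the leading coefficient of $T_0$ on the antidiagonal up to unimodular factors. By invariance, the root spaces of $\lambda$ and $\tilde\lambda$ are orthogonal unless $\tilde\lambda=\bar\lambda$. Thus $\omega_0$ puts $V_\mu$ and $V_{-\mu}$ in duality.

Since $p\not\equiv0$, $T_0$ maps $\xi^s\mathbb C[\ln\xi]$ onto $\xi^{s-n}\mathbb C[\ln\xi]$ for every $s\in\mathbb C$. Solving term by term, we see that every $\alpha_0\in V_\mu$ is the leading part of a formal solution of $\hat T\alpha=0$, which is a series of terms $\xi^s\ln^j\xi$ with $\Re s\to-\infty$. We take an asymptotic sum $\alpha$, depending linearly on $\alpha_0$. Then
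\[
\alpha-\eta\alpha_0\in S^{\sigma_c+\mu-\eps}.
\]
Put $\iota\alpha_0=\cK\alpha$, and extend $\iota$ linearly to $V$. By \eqref{expansion}, $T\iota\alpha_0$ is smooth. We also write $\iota\alpha_0$ for its class in $\cN$. Conversely, the leading part of any formal solution lies in some $V_\mu$. By successive subtraction, every formal solution is a sum of the ones just constructed.

\begin{lemma}\label{lem-N}
For each channel, $\iota:V\to\cN$ is injective, and
\begin{equation}\label{flux}
\omega(\iota\alpha_0,\iota\tilde\alpha_0)=\omega_0(\alpha_0,\tilde\alpha_0)\quad\mbox{for }\alpha_0\in V_\mu,\ \tilde\alpha_0\in V_{\tilde\mu},\ \mu+\tilde\mu\le0 .
\end{equation}
The space $\cN$ is the $\omega$-orthogonal direct sum of the spaces $\iota V$ over all channels. For a direction at a zero of order $m$, the degrees of the indicial polynomials add up to at most $m$.
\end{lemma}

\begin{proof}
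Elements belonging to different directions have disjoint wave front sets, so they are $\omega$-orthogonal. Let $\cK\alpha$ and $\tilde\cK\tilde\alpha$ belong to the same direction, with phases $\vartheta$ and $\tilde\vartheta$. Multiplying $\alpha$ and $\tilde\alpha$ by $\eta_\rho$ does not change their classes. Since $\alpha$ is a formal solution, \eqref{expansion} and Plancherel's formula give, for $M$ large and $\rho\to\infty$,
\[
\langle T\cK\eta_\rho\alpha,\tilde\cK\eta_\rho\tilde\alpha\rangle=\int_\rho^{2\rho}e^{i(\vartheta-\tilde\vartheta)}\,[\hat T_M,\eta_\rho]\alpha\;\overline{\eta_\rho\tilde\alpha}\,d\xi+o(1).
\]
If $\vartheta\ne\tilde\vartheta$, each integration by parts gains a fixed power of $\rho$, so the integral tends to $0$. Hence different channels are orthogonal. In the situation of \eqref{flux}, replacing $\hat T_M,\alpha,\tilde\alpha$ by $T_0,\alpha_0,\tilde\alpha_0$ changes the integral by $O(\rho^{\mu+\tilde\mu-\eps/2})$. This proves \eqref{flux}. By the duality of $V_\mu$ and $V_{-\mu}$, we deduce:
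\begin{equation}\label{top}
\mbox{if the highest nonzero component of $\alpha_0\in V$ lies in $V_\mu$, then $\omega(\iota\alpha_0,\iota V_{-\mu})\ne\{0\}$.}
\end{equation}
So $\iota$ is injective, $\omega$ is nondegenerate on $\iota V$, and the sum of the spaces $\iota V$ is direct.

Now let $v\in\mathcal D'(\Gamma)$ with $Tv$ smooth. Then $v$ is smooth away from the zeros of $b$. Fix a direction. In \eqref{system}, $\mathsf f=O(\xi^{-\infty})$ and $Z$ grows at most polynomially. Since $J$ commutes with $\Xi$, the components $z_j$ of $\xi^{-J}Z$ grow at most polynomially and satisfy
\[
z_j'=\Xi_j'z_j+O(\xi^{-\infty}).
\]
If $\Re\Xi_j\to+\infty$, integration from infinity gives $z_j=O(\xi^{-\infty})$. If $\Re\Xi_j\to-\infty$, integration from $\xi/2$ gives the same. Otherwise $\Xi_j=i\vartheta$ with $\vartheta$ real, and $z_j=\gamma_je^{i\vartheta}+O(\xi^{-\infty})$ for a constant $\gamma_j$. Therefore
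\[
\widehat{\chi_0v}=\sum_\vartheta e^{i\vartheta}\alpha_\vartheta+O(\xi^{-\infty})\quad\mbox{as }\xi\to+\infty .
\]
Here the $\alpha_\vartheta$ are linear combinations of entries of $G\xi^J$. They have expansions in terms $\xi^s\ln^j\xi$, and together they depend linearly on at most $m$ constants $\gamma_j$.

By the defining property of $G$, each $e^{i\vartheta}\alpha_\vartheta$ is annihilated by $(i\partial_\xi)^m+\sum c_j(i\partial_\xi)^j$ up to $O(\xi^{-\infty})$. If $\vartheta'$ does not tend to $0$, the term $(-\vartheta')^m\alpha_\vartheta$ dominates in this relation, so $\alpha_\vartheta=O(\xi^{-\infty})$. The remaining $\vartheta$ are phases. For them $W\cK\alpha_\vartheta$ is smooth, and so is $T\cK\alpha_\vartheta$ by Lemma~\ref{lem-div}. By \eqref{expansion}, the expansion of $\alpha_\vartheta$ is a formal solution of $\hat T\alpha=0$. Hence $[\cK\alpha_\vartheta]\in\iota V$. Subtracting these terms from $v$, for all directions, leaves a smooth function. So the spaces $\iota V$ span $\cN$, and those of one direction span a space of dimension at most $m$.
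\end{proof}

\subsection{The model problem}

Fix a channel. At frequencies of order $R=\delta^{-1/n}$, the operators $T\mp i\delta$ are modeled, after dilation, by $T_0\mp i$. Let $\lambda_j$ be the distinct real roots of $p$ and $d_j$ their multiplicities, and put $d=\sum d_j=\dim V_0$. We write the elements of $V_0$ as
\begin{equation}\label{V0}
\sum_j\xi^{\sigma_c+i\lambda_j}\pi_j(\ln\xi),\qquad\deg\pi_j<d_j,
\end{equation}
with the convention $\deg0=-1$. We take $\eps<n/2$ so small that $V_\mu=0$ for $-2\eps<\mu<0$ and for $n/2<\mu\le n/2+\eps$.

\begin{lemma}\label{lem-model}
There are spaces $\cM^\pm$ of solutions of $T_0\beta=\pm i\beta$ on $(0,\infty)$, of dimensions $d_\pm$ with $\{d_+,d_-\}=\{\lfloor d/2\rfloor,\lceil d/2\rceil\}$, having the following properties.
\begin{itemize}
\item[(a)] Each $\beta\in\cM^\pm$ is $O(\xi^{-\infty})$ as $\xi\to\infty$. As $\xi\to0$,
\[
\beta=\beta_0+\beta_1+O(\xi^{\sigma_c+n/2+\eps}),\qquad\beta_0\in V_0,\quad\beta_1\in\bigoplus_{0<\mu\le n/2}V_\mu .
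\]
Both estimates are preserved by powers of $\xi\partial_\xi$.
\item[(b)] The map $\beta\mapsto\beta_0$ is an isomorphism from $\cM^\pm$ onto a subspace $V^\pm\subset V_0$. The sum $V_0=V^+\oplus V^-$ is $\omega_0$-orthogonal, and $\pm\omega_0$ is positive definite on $V^\pm$.
\item[(c)] Every nonzero element \eqref{V0} of $V^\pm$ satisfies $\sum_j(d_j-1-\deg\pi_j)<d_\pm$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $d\ge1$. We use Mellin--Barnes integrals. Write $p(\lambda)=c\prod(\lambda-\lambda^*)$, where $\lambda^*$ runs over all roots with multiplicity, and let $\mathbf\Gamma$ be Euler's Gamma function. Put
\[
\Psi(\lambda)=\big(|c|\,n^{\deg p}\big)^{-i\lambda/n}\prod_{\Im\lambda^*\le0}\mathbf\Gamma\Big(\frac{\lambda-\lambda^*}{in}\Big)\prod_{\Im\lambda^*>0}\mathbf\Gamma\Big(1-\frac{\lambda-\lambda^*}{in}\Big)^{-1}
\]
and
\[
e_l(\lambda)=\exp\Big(\frac\pi n\Big(l-\frac{d-1}2\Big)\lambda\Big),\qquad0\le l<d .
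\]
The nonreal roots come in conjugate pairs. The relation $\mathbf\Gamma(z+1)=z\mathbf\Gamma(z)$ therefore gives
\begin{equation}\label{shift}
(\Psi e_l)(\lambda+in)=i\sgn(c)(-1)^{l+d}\,p(\lambda)\,(\Psi e_l)(\lambda).
\end{equation}
By Stirling's formula, $|\Psi|\le C|\lambda|^Ce^{-\pi d|\Re\lambda|/(2n)}$ at infinity in each horizontal strip. So $\Psi e_l$ decays exponentially there. The function $\Psi$ is holomorphic for $\Im\lambda>0$. In the strip $-n<\Im\lambda\le0$, its poles are the roots of $p$, with order equal to their multiplicity.

For a linear combination $e$ of the $e_l$ with $l$ of a fixed parity, put
\[
\beta(\xi)=\int_{\Im\lambda=1}\Psi(\lambda)e(\lambda)\,\xi^{\sigma_c+i\lambda}\,d\lambda .
\]
By \eqref{shift} and a shift of the contour, $T_0\beta=-i\sgn(c)(-1)^{l+d}\beta$. The two parities define $\cM^+$ and $\cM^-$. Moving the contour upwards, and downwards to $\Im\lambda=-n/2-\eps$, gives (a). The term $\beta_0$ comes from the residues at the real roots.

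These residues show that $e$ vanishes at $\lambda_j$ to order at least $d_j-1-\deg\pi_j$. On the other hand, $e$ is an exponential times a polynomial of degree less than $d_\pm$ in $e^{2\pi\lambda/n}$. If $e\ne0$, it has fewer than $d_\pm$ real zeros, counted with multiplicity. This proves (c). It also shows that $e\mapsto\beta_0$ is injective, since $\beta_0=0$ would give $d\ge d_\pm$ zeros.

Finally, let $\beta,\tilde\beta\in\cM^+\cup\cM^-$, with $T_0\beta=z\beta$ and $T_0\tilde\beta=\tilde z\tilde\beta$. They belong to $L^2(0,\infty)$, because $\sigma_c>-1/2$. Apply the symmetry of $T_0$ to $\eta_\rho\beta$ and $\eta_\rho\tilde\beta$, and let $\rho\to0$. By (a), the terms containing $[T_0,\eta_\rho]$ tend to $-i\omega_0(\beta_0,\tilde\beta_0)$. Hence
\[
\omega_0(\beta_0,\tilde\beta_0)=-i\big(z-\overline{\tilde z}\big)\int_0^\infty\beta\,\overline{\tilde\beta}\,d\xi .
\]
The factor is $\pm2$ for $z=\tilde z=\pm i$, and $0$ for $z=-\tilde z$. Since $d_++d_-=d$, (b) follows.
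\end{proof}

On $V_0$, let $\mathcal T_t$ replace each $\pi_j$ by $\pi_j(\cdot-t)$. For $\zeta\in\mT$, let $\Theta_\zeta$ multiply each $\pi_j$ by the corresponding entry of $\zeta$. Then
\begin{equation}\label{UR}
U_R=\Theta_{\zeta(\delta)}\mathcal T_{\ln R}\quad\mbox{on }V_0,\qquad R=\delta^{-1/n}.
\end{equation}
The root spaces in $V_0$ are mutually orthogonal, so $\Theta_\zeta$ preserves $\omega_0$. Hence $\mathcal T_t$ does too. The Pl\"ucker coordinates of $\mathcal T_tV^\pm$ are polynomials in $t$, so the limits
\[
V_\infty^\pm=\lim_{t\to+\infty}\mathcal T_tV^\pm
\]
exist in the Grassmannians of $V_0$. They are orthogonal and have complementary dimensions, so each is the $\omega_0$-orthogonal complement of the other in $V_0$. Moreover, $\omega_0\ge0$ on $V_\infty^+$. We define
\begin{equation}\label{def-W}
\cW_\zeta=\bigoplus_{\rm channels}\iota\big(V_{<0}\oplus\Theta_\zeta V_\infty^+\big).
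\end{equation}
By Lemma~\ref{lem-N}, $\omega\ge0$ on $\cW_\zeta$.

\begin{lemma}\label{lem-inv}
The space $\Theta_\zeta V_\infty^+$ is independent of $\zeta\in\mT$ if and only if $p$ changes sign at most once on $\mR$.
\end{lemma}

\begin{proof}
The number $r$ of sign changes is the number of odd $d_j$. Let $V'\subset V_0$ be defined by $\deg\pi_j\le(d_j-1)/2$ for all $j$, and $V''$ by $\deg\pi_j<(d_j-1)/2$ for all $j$. Their dimensions are $(d+r)/2$ and $(d-r)/2$.

Let $\tilde\alpha\in V_\infty^\pm$, and write $\tilde\alpha=\lim\mathcal T_t\alpha_t$ with $\alpha_t\in V^\pm$. The form $\omega_0$ is definite on $V^\pm$ and invariant under $\mathcal T_t$, so $\alpha_t$ is bounded. Along a sequence $t\to\infty$, $\alpha_t\to\alpha\in V^\pm$. Let $\pi_j$ and $\tilde\pi_j$ be the polynomials of $\alpha$ and $\tilde\alpha$. We claim that
\begin{equation}\label{Hermite}
\alpha,\tilde\alpha\in V',\qquad\mbox{and}\qquad\deg\pi_j<\frac{d_j-1}2\iff\deg\tilde\pi_j<\frac{d_j-1}2 .
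\end{equation}
Fix $j$ and put $l=\lceil d_j/2\rceil$. Let $\pi^t$ be the $j$-th polynomial of $\alpha_t$, and put $\Pi^t(s)=t^{1-l}\pi^t(ts)$. At $s=0$ and at $s=-1$, the derivatives of $\Pi^t$ of order less than $l-1$ tend to $0$. Those of order $l-1$ tend to $\pi_j^{(l-1)}(0)$ and $\tilde\pi_j^{(l-1)}(0)$, respectively. These $2l\ge d_j$ values determine $\Pi^t$ by Hermite interpolation, so $\Pi^t$ is bounded. Scaling back, we find that $\pi_j$ and $\tilde\pi_j$ have degree at most $l-1$. This proves \eqref{Hermite} for even $d_j$. If $d_j=2l-1$, then $\Pi^t$ is already determined by $l$ values at one point and $l-1$ at the other. So if one of the two limits above is zero, then $\Pi^t\to0$ and the other is zero too. The claim is proved.

Suppose that $r\le1$. Then $\dim V'=\lceil d/2\rceil$, so one of the spaces $V_\infty^\pm$ equals $V'$. It is invariant under every $\Theta_\zeta$, and so is its orthogonal complement.

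Suppose that $r\ge2$ and that $\Theta_\zeta V_\infty^+$ is independent of $\zeta$. For suitable $\delta$, the numbers $\delta^{i\lambda_j/n}$ are distinct. Hence $V_\infty^+$ is spanned by elements $\tilde\alpha$ which lie in a single root space. For such an element, \eqref{Hermite} shows that $\alpha\in V'$ and that $\deg\pi_j<(d_j-1)/2$ for all $j$ but at most one. Since $r$ and $d$ have the same parity,
\[
\sum_j(d_j-1-\deg\pi_j)\ge\frac{d+r}2-1\ge\lceil d/2\rceil\ge d_+ .
\]
Lemma~\ref{lem-model}(c) gives $\alpha=0$, and \eqref{Hermite} gives $\tilde\alpha\in V''$. Thus $V_\infty^+\subset V''$. This is impossible, because $(d-r)/2<\lfloor d/2\rfloor\le d_+$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-LAP}}

The radiation conditions are obtained by testing \eqref{bdry} with the following functions.

\begin{lemma}\label{lem-test}
Let $\delta\to0$ along a sequence such that $\zeta(\delta)\to\zeta$. Fix a channel, let $\alpha_0\in V_{<0}\oplus\Theta_\zeta V_\infty^-$, and put $v=\iota\alpha_0$. There are $v_\delta\in C^\infty(\Gamma)$ such that
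\[
v_\delta\to v\mbox{ in }\mathcal D'(\Gamma),\qquad\|v_\delta\|_{-1}=o(\delta^{-1/2}),\qquad(T+i\delta)v_\delta=t_\delta+e_\delta,
\]
where $t_\delta\to Tv$ in $C^\infty(\Gamma)$ and $\|e_\delta\|_0=o(\delta^{1/2})$.
\end{lemma}

\begin{proof}
Put $R=\delta^{-1/n}$, so that $\delta^{1/2}=R^{-n/2}$. By linearity, we can treat the two summands separately.

Let $\alpha_0\in V_{<0}$. Then $v=\cK\alpha$ with $\alpha\in S^{\sigma_c-\eps}$. Take $v_\delta=\cK((1-\eta_R)\alpha)$ and $t_\delta=Tv$. We have $\|v_\delta\|_0\le CR^{n/2-\eps}$. By \eqref{leading}, $e_\delta=i\delta v_\delta-T\cK(\eta_R\alpha)$ is $O(R^{-n/2-\eps})$ in $L^2(\Gamma)$.

Let $\alpha_0\in\Theta_\zeta V_\infty^-$. By \eqref{UR}, there are $\beta\in\cM^-$, depending on $\delta$, such that $U_R\beta_0\to\alpha_0$. They are bounded in $\cM^-$, because $\omega_0$ is invariant under $U_R$ and definite on $V^-$. Hence $U_R\beta_1\to0$ in $V$. Write
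\[
\gamma=U_R(\beta_0+\beta_1)\in V,\qquad\iota\gamma=\cK\alpha,\qquad t_\delta=T\cK\alpha .
\]
Then $\gamma\to\alpha_0$ in $V$, so $\cK\alpha\to v$ in $\mathcal D'$ and $t_\delta\to Tv$ in $C^\infty$. Choose $\kappa<1$ with $\kappa(n/2+\eps)>n/2$, and put
\[
\rho=R^\kappa,\qquad\alpha^*=\eta_\rho(U_R\beta-\alpha),\qquad v_\delta=\cK(\alpha+\alpha^*)=\cK\big((1-\eta_\rho)\alpha+\eta_\rho U_R\beta\big).
\]
Since $T_0U_R\beta=-i\delta U_R\beta$ and $T_0\gamma=0$, we have
\begin{equation}\label{error}
e_\delta=(T\cK-\cK T_0)\alpha^*+\cK\Big(-\eta_\rho T_0(\alpha-\gamma)+[T_0,\eta_\rho](U_R\beta-\alpha)+i\delta(1-\eta_\rho)\alpha\Big).
\end{equation}

In the next estimates, $\lesssim$ means an inequality up to constants and powers of $\ln R$ and $\ln(2+\xi)$. The pointwise bounds also hold after applying powers of $\xi\partial_\xi$. The component of $\gamma$ in $V_\mu$ is $\lesssim\xi^{\sigma_c}(\xi/R)^\mu$, and only $0\le\mu\le n/2$ occur. So, for $\xi\ge\rho$,
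\[
|\alpha|+|U_R\beta|\lesssim\rho^{-n/2}\xi^{n-1/2},\qquad|\alpha-\gamma|\lesssim\rho^{-n/2}\xi^{n-1/2-\eps}.
\]
By Lemma~\ref{lem-model}(a), for $\rho\le\xi\le2\rho$,
\[
|U_R\beta-\alpha|\le|U_R\beta-\gamma|+|\gamma-\alpha|\lesssim\rho^{\sigma_c}\big((\rho/R)^{n/2+\eps}+\rho^{-\eps}\big).
\]
Also $|\alpha|\lesssim\xi^{\sigma_c}$ for $1\le\xi\le2\rho$. We insert these bounds in \eqref{error}, using \eqref{leading} for the first term with $\sigma$ slightly larger than $n-1/2$. For every $\eps'>0$ we obtain
\[
\|e_\delta\|_0\le C_{\eps'}R^{\eps'}\Big(\rho^{-n/2-\eps}+R^{-n/2}(\rho/R)^\eps+R^{-n}\rho^{n/2}\Big).
\]
By the choice of $\kappa$, this is $o(R^{-n/2})$ when $\eps'$ is small.

Finally, $|\alpha+\alpha^*|\lesssim\xi^{\sigma_c}(1+\xi/R)^{-M}$ for every $M$. So $v_\delta$ is smooth, and
\[
\|v_\delta\|_{-1}\le C_{\eps'}R^{\eps'}(1+R^{n/2-1})=o(R^{n/2}).
\]
The function $\alpha^*$ is bounded in $S^n$ and vanishes for $\xi\le\rho$. Hence $\cK\alpha^*\to0$ and $v_\delta\to v$ in $\mathcal D'(\Gamma)$.
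\end{proof}

\noindent\emph{Proof of (i).} The space $\cN$ is finite dimensional by Lemma~\ref{lem-N}. Since $\omega\ge0$ on $\cW_\zeta$, uniqueness follows from Lemma~\ref{lem-uniq}.

Let $\delta\to0$ along a sequence with $\zeta(\delta)\to\zeta$. By Theorem~\ref{thm-bound}, along a subsequence $u_\delta$ converges to an outgoing generalized solution $u$, and $\psi_\delta\to\psi$ in $\mathcal D'(\Gamma)$. In \eqref{bdry} we have $\|\psi_\delta\|_0\le C\delta^{-1/2}$ and $\|r_\delta\|_1\le C\delta^{1/2}$. The functions $g_\delta$ are bounded in $C^\infty(\Gamma)$ and converge to $T\psi$ in $\mathcal D'(\Gamma)$, so they converge in $C^\infty(\Gamma)$. For $v$ and $v_\delta$ as in Lemma~\ref{lem-test},
\[
\langle g_\delta+r_\delta,v_\delta\rangle=\langle\psi_\delta,(T+i\delta)v_\delta\rangle=\langle\psi_\delta,t_\delta+e_\delta\rangle .
\]
The terms containing $r_\delta$ and $e_\delta$ tend to $0$. Thus $\langle T\psi,v\rangle=\langle\psi,Tv\rangle$, that is, $\omega(\psi,v)=0$.

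Let $\iota\gamma$ be the component of $[\psi]$ in a given channel. It is orthogonal to $\iota V_{<0}$, so $\gamma\in V_{<0}\oplus V_0$ by \eqref{top}. By \eqref{flux}, the component of $\gamma$ in $V_0$ is orthogonal to $\Theta_\zeta V_\infty^-$, so it lies in $\Theta_\zeta V_\infty^+$. Hence $[\psi]\in\cW_\zeta$. This proves the existence of $u^\zeta$.

By uniqueness, $u_\delta\to u^\zeta$ along every sequence $\delta\to0$ with $\zeta(\delta)\to\zeta$. A diagonal argument shows that $\zeta\mapsto u^\zeta$ is continuous. Since $\mT$ is compact, $u_\delta-u^{\zeta(\delta)}\to0$.

\medskip
\noindent\emph{Proof of (ii).} The last two conditions are equivalent by Lemmas~\ref{lem-N} and~\ref{lem-inv}. They imply the first by (i).

Assume that the limiting absorption principle holds. We indicate the source in brackets. The solution $u^\zeta[f,0]$, and hence its trace $\phi^\zeta[f,0]$, is independent of $\zeta$. The bilinear form of \eqref{eq-delta} is symmetric, so $\int f\,u_\delta[0,g]=\int_\Gamma g\,u_\delta[f,0]$. In the limit,
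\[
\int_{\mR^2} f\,u^\zeta[0,g]=\langle\phi^\zeta[f,0],\bar g\rangle .
\]
As $f$ is arbitrary, $u^\zeta[0,g]$ is independent of $\zeta$ in $B_{R_0}\setminus\Gamma$. Therefore $\phi^\zeta[f,g]$ is independent of $\zeta$ for every source.

Let $[v]\in\cW_\zeta$ and $\phi=Q^{-1/2}v$. Then $\chi E\phi$ is an outgoing generalized solution with source $f=s_0[L,\chi]E\phi$, $g=-P\phi$. By uniqueness it equals $u^\zeta[f,g]$. So $\phi=\phi^{\tilde\zeta}[f,g]$, and $[v]\in\cW_{\tilde\zeta}$, for every $\tilde\zeta\in\mT$. Hence $\cW_\zeta$ does not depend on $\zeta$. \qed

\subsection{Proofs of Corollaries~\ref{cor-Ves} and~\ref{cor-osc}}

\noindent\emph{Proof of Corollary~\ref{cor-Ves}.} If $a^+\ne a^-$, then $b_0$ is a nonzero constant. If $a^+=a^-$ and $\sigma^+\ne\sigma^-$, then $b_0=b_1=0$ and $b_2$ is a nonzero constant. In both cases there is no channel. We may therefore assume that $a^+=a^-$ and $\sigma^+=\sigma^-\ne0$.

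Identify $\mR^2$ with $\mathbb C$. Let $\gamma(x)$ parametrize a component of $\Gamma$ by arc length, and write $\gamma'=e^{i\theta}$, so that $\theta'$ is the curvature. In the sense of Taylor series at $y=0$, the maps $\Phi_\pm^{-1}$ are $\gamma(z)$ and $\gamma(\bar z)$ in some order, where $z=x+iy$. Their Jacobians are $e^{\mp2\Im\theta(z)}$. Hence $q_--q_+$ is a nonzero multiple of $\sinh(2\Im\theta(z))$. So $\ell=3$, $b_3$ is a nonzero multiple of the curvature, and the medium is of finite type.

At a zero of the curvature of order $m$, the Taylor series of $q_--q_+$ starts with a nonzero multiple of $z^{m+1}-\bar z^{m+1}$. Give weight $1$ to each of $x$, $y$, and $\xi^{-1}$. On the symbol of $M$, the left hand side of \eqref{Riccati} acts as
\[
2\xi+D_x-\partial_y=2(\xi-i\partial_z),
\]
which lowers the weight by $1$, plus terms which raise the weight. The part of lowest weight of this symbol is therefore a nonzero multiple of
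\[
(\xi-i\partial_z)^{-1}(z^{m+1}-\bar z^{m+1})=\sum_{l=0}^{m+1}\xi^{-1-l}(i\partial_z)^lz^{m+1}-\xi^{-1}\bar z^{m+1}.
\]
At $y=0$ this is the symbol of $D_x^{-1}x^{m+1}-x^{m+1}D_x^{-1}$. Thus, for the phase $0$, $P_0$ is a nonzero multiple of $\xi^{-1}\partial_\xi^{m+1}-\partial_\xi^{m+1}\circ\xi^{-1}$. This operator maps $\xi^s$ to
\[
(m+1)(s-1)(s-2)\cdots(s-m)\,\xi^{s-m-2}.
\]
So $n=m+3$, and $p$ is a nonzero multiple of $\prod_{j=1}^m\big(\frac{m+1}2-j+i\lambda\big)$. It has degree $m$, so this direction has no other channel, by Lemma~\ref{lem-N}. Its only possible real root is $0$. Theorem~\ref{thm-LAP} applies. \qed

\medskip
\noindent\emph{Proof of Corollary~\ref{cor-osc}.} The isothermal coordinates are $(x,y)=(\theta,|\ln r|)$. We have $a_+=2-\cos x$ and $a_-=1$. The function $b_0=1-\cos x$ has one zero, $x=0$, of order $2$. So the medium is of finite type and is not resonant. At $x=y=0$ we have $q_+=k^2-1/2$ and $q_-=-k^2$. By \eqref{DN}, for $\xi>0$ and modulo order $-2$,
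\[
P=\tfrac12(b_0D_x+D_xb_0)+\tfrac12(q_--a_+q_+)D_x^{-1}.
\]
For the phase $0$ and either orientation, this gives
\[
2P_0=-\partial_\xi\,\xi\,\partial_\xi+\big(\tfrac12-2k^2\big)\xi^{-1},\qquad n=2,\qquad2p(\lambda)=\lambda^2+\tfrac12-2k^2 .
\]
There is no other channel, by Lemma~\ref{lem-N}. The polynomial changes sign twice if $k>1/2$, and does not change sign otherwise. For $k>1/2$ its roots are $\pm\lambda_0$, with $\lambda_0=\sqrt{2k^2-1/2}$. The space $\cW_{\zeta(\delta)}$ depends only on the ratio $\delta^{i\lambda_0}$ of the entries $\delta^{\pm i\lambda_0/2}$. The conclusion follows from Theorem~\ref{thm-LAP}. \qed

\section{Optimality of the main results}\label{sect-opt}

Equation \eqref{eq-delta} and the notions of resonance and complementarity make sense in any dimension. Theorem~\ref{thm-res}, however, is specific to the plane.

\begin{proposition}\label{pro-3d}
In $\mR^3$, there is an analytic medium with $D=B_1$ which is resonant for every $k>0$ and is complementary near no point of $\Gamma$.
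\end{proposition}

\begin{proof}
Let $\varrho(x)=\max(|x|,1/2)$ and $X(x)=(-x_2,x_1,0)$. Take $A=A^0=I$ and $\Sigma=1$ outside $B_1$, and
\[
A^0=\varrho^{-2}I,\qquad A=A^0+X\otimes X,\qquad\Sigma=\varrho^{-6}\quad\mbox{in }B_1 .
\]
The medium $(A^0,\Sigma)$ is complementary, with $F(x)=x/|x|^2$ and $h=1$. The proof of resonance in Section~\ref{sect-res} is valid in $\mR^3$, since the coefficients are smooth in the collar. We apply it with the radial solution $z=E1$ and a ball $B$ centered on the $x_3$-axis. This gives a source $f$ which is invariant under rotations about this axis and for which $u_\delta$ is unbounded away from $\Gamma$. By uniqueness, $u_\delta$ is invariant too. Hence $X\cdot\nabla u_\delta=0$ and $A\nabla u_\delta=A^0\nabla u_\delta$. So $u_\delta$ is also the solution for $(A,\Sigma)$, and this medium is resonant.

If \eqref{compl} held near a point of $\Gamma$, we would have $F_*A=A$ on an open subset of $\Gamma$. For $\xi$ tangent to $\Gamma$, the quantity $(A\nu\cdot\nu)(A\xi\cdot\xi)-(A\nu\cdot\xi)^2$ is unchanged by $F_*$, because $F$ is the identity on $\Gamma$. It equals $|\xi|^2$ outside and $|\xi|^2+(X\cdot\xi)^2$ inside. These forms agree only at the two poles.
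\end{proof}

\begin{remark}
The factor $h$ cannot be omitted from Theorem~\ref{thm-res}. In the coordinates $\Phi_\pm$, the first identity in \eqref{compl} forces $F$ to be conformal. Since $F$ fixes $\{y=0\}$, it is the identity in these coordinates. So $F$ and $h$ are determined by the medium. Choosing an analytic $F$ and a nonconstant analytic $h$, and defining the outer coefficients by \eqref{compl}, one obtains a resonant medium which is not reflecting complementary.
\end{remark}

\begin{remark}
The assumption $k>0$ enters through Rellich's lemma. We do not classify the smooth media which are neither of finite type nor complementary. By Proposition~\ref{pro-symbol}, no analytic medium is of this kind.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, \emph{Strong unique continuation for general elliptic equations in 2D}, J. Math. Anal. Appl. \textbf{386} (2012), 669--676.

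\bibitem{BCC} A.-S. Bonnet-Ben Dhia, L. Chesnel, and P. Ciarlet Jr., \emph{T-coercivity for scalar interface problems between dielectrics and metamaterials}, ESAIM Math. Model. Numer. Anal. \textbf{46} (2012), 1363--1387.

\bibitem{BCCl} A.-S. Bonnet-Ben Dhia, L. Chesnel, and X. Claeys, \emph{Radiation condition for a non-smooth interface between a dielectric and a metamaterial}, Math. Models Methods Appl. Sci. \textbf{23} (2013), 1629--1662.

\bibitem{CPP} C. Cacciapuoti, K. Pankrashkin, and A. Posilicano, \emph{Self-adjoint indefinite Laplacians}, J. Anal. Math. \textbf{139} (2019), 155--177.

\bibitem{CCN} L. Chesnel, X. Claeys, and S. A. Nazarov, \emph{A curious instability phenomenon for a rounded corner in presence of a negative material}, Asymptot. Anal. \textbf{88} (2014), 43--74.

\bibitem{CdVSR} Y. Colin de Verdi\`ere and L. Saint-Raymond, \emph{Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0}, Comm. Pure Appl. Math. \textbf{73} (2020), 421--462.

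\bibitem{CK} D. Colton and R. Kress, \emph{Inverse acoustic and electromagnetic scattering theory}, 2nd ed., Springer, 1998.

\bibitem{CS} M. Costabel and E. Stephan, \emph{A direct boundary integral equation method for transmission problems}, J. Math. Anal. Appl. \textbf{106} (1985), 367--413.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Microlocal analysis of forced waves}, Pure Appl. Anal. \textbf{1} (2019), 359--384.

\bibitem{GKM} J. B. Gil, T. Krainer, and G. A. Mendoza, \emph{Dynamics on Grassmannians and resolvents of cone operators}, Anal. PDE \textbf{4} (2011), 115--148.

\bibitem{KLO} H. Kettunen, M. Lassas, and P. Ola, \emph{On absence and existence of the anomalous localized resonance without the quasi-static approximation}, SIAM J. Appl. Math. \textbf{78} (2018), 609--628.

\bibitem{LU} J. M. Lee and G. Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. \textbf{42} (1989), 1097--1112.

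\bibitem{MN} G. W. Milton and N.-A. P. Nicorovici, \emph{On the cloaking effects associated with anomalous localized resonance}, Proc. R. Soc. A \textbf{462} (2006), 3027--3059.

\bibitem{Ng-Compl} H.-M. Nguyen, \emph{Asymptotic behavior of solutions to the Helmholtz equations with sign changing coefficients}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6581--6595.

\bibitem{Ng} H.-M. Nguyen, \emph{Limiting absorption principle and well-posedness for the Helmholtz equation with sign changing coefficients}, J. Math. Pures Appl. \textbf{106} (2016), 342--374; arXiv:1507.01730.

\bibitem{NS} H.-M. Nguyen and S. Sil, \emph{Limiting absorption principle and well-posedness for the time-harmonic Maxwell equations with anisotropic sign-changing coefficients}, Comm. Math. Phys. \textbf{379} (2020), 145--176.

\bibitem{Ola} P. Ola, \emph{Remarks on a transmission problem}, J. Math. Anal. Appl. \textbf{196} (1995), 639--658.

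\bibitem{Pendry} J. B. Pendry, \emph{Negative refraction makes a perfect lens}, Phys. Rev. Lett. \textbf{85} (2000), 3966--3969.

\bibitem{vdPS} M. van der Put and M. F. Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem{SKK} M. Sato, T. Kawai, and M. Kashiwara, \emph{Microfunctions and pseudo-differential equations}, Lecture Notes in Math. \textbf{287}, Springer, 1973, 265--529.

\bibitem{Seeley} R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10}, Amer. Math. Soc., 1967, 288--307.

\bibitem{Tao} Z. Tao, \emph{0-th order pseudo-differential operator on the circle}, arXiv:1909.06316.

\bibitem{Taylor} M. E. Taylor, \emph{Partial differential equations II: Qualitative studies of linear equations}, 2nd ed., Springer, 2011, Chapter 7.

\bibitem{Turrittin} H. L. Turrittin, \emph{Convergent solutions of ordinary linear homogeneous differential equations in the neighborhood of an irregular singular point}, Acta Math. \textbf{93} (1955), 27--66.

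\bibitem{Veselago} V. G. Veselago, \emph{The electrodynamics of substances with simultaneously negative values of $\eps$ and $\mu$}, Sov. Phys. Usp. \textbf{10} (1968), 509--514.

\bibitem{Vinoles} V. Vinoles, \emph{Regularity results for transmission problems with sign-changing coefficients: a modal approach}, arXiv:1611.00304.

\end{thebibliography}

\end{document}
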